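\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tcons}{t_{\rm cons}}
\newcommand{\tfix}{t_{\rm fix}}
\newcommand{\tcoal}{t_{\rm coal}}

\begin{document}

\begin{center}
{\Large\bf Approximating consensus times of voter models\\[1mm] on directed graphs in polynomial time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The voter model describes the spread of opinions, or of neutral mutations, through a network. We determine the computational complexity of its expected time to consensus on an arbitrary strongly connected weighted directed graph. This time can be exponentially large, and it can be dominated by exponentially unlikely events, so that direct simulation fails. We show that it nevertheless has a fully polynomial randomised approximation scheme for every initial condition, and so does the conditional fixation time. Moreover, the state of the model at an exponentially large time can be sampled approximately in polynomial time. Finally, we show that computing these expected times to exponential accuracy is \#P-hard. The proofs use the dual coalescing random walks, conditioned through two of their lineages, and a bound on triple meetings that holds for every finite Markov chain.
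\end{abstract}

\section{Introduction}

In the voter model, each vertex of a graph holds an opinion and from time to time replaces it by the opinion of a neighbour, see~\cite{Liggett}. Read as a model of reproduction, it is the neutral Moran process of evolutionary graph theory~\cite{LHN}. On a finite strongly connected graph one opinion eventually takes over, and there are two basic questions: which opinion wins, and how long does this take?

The first question is answered by the stationary distribution of a single random walk. For the second there is no comparable formula. The model is dual to a system of coalescing random walks, and the consensus time has been bounded in terms of hitting, meeting and mixing times in~\cite{AF,Oliveira12,KMS}. It is known asymptotically under mean-field conditions~\cite{Oliveira13}, and its order is known on particular graphs, see e.g.~\cite{KPT}.

Much less is known if we are handed a graph on $n$ vertices and asked for the number. Exact methods solve a linear system with about $2^n$ unknowns~\cite{HMTB}, while the methods of~\cite{GLW,BNT} give bounds. Meeting times of two walks can be computed efficiently, see~\cite{McAvoy} for a recent algorithm. However, even when all initial opinions are different, the general comparison with the consensus time loses a factor of order $\log n$~\cite[Proposition 14.11]{AF}. On unweighted undirected graphs the process is absorbed in polynomial time and can simply be simulated, which is the basis of the approximation schemes for fixation probabilities in~\cite{DGMRSS}. On directed graphs the absorption time of the Moran process can be exponential~\cite{DGRS}, so that this approach breaks down.

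In this paper, we give a fully polynomial randomised approximation scheme for the expected consensus time on every strongly connected weighted directed graph. It applies to every initial configuration of two opinions, and also to the expected time conditional on a given opinion winning. As far as we know, no polynomial time approximation scheme was previously available in this generality. Furthermore, we show that the dependence on the accuracy cannot be made polylogarithmic, unless all problems in \#P can be solved in randomised polynomial time.

Our algorithm advances the coalescing random walks in long rounds. Each round is just long enough for some two walkers to have a small chance of meeting. Choosing time steps so that only pairs of particles interact is the idea behind Green's function reaction dynamics~\cite{vZtW}. To justify it without any geometry, we prove that triple meetings are negligible for every Markov chain. (In the limit theorems of~\cite{Oliveira13,CCC}, the reduction to pairs takes place in a mean-field regime.) To deal with rare events, we combine the estimator of Karp, Luby and Madras~\cite{KLM} with a Doob transform, a standard device in rare event simulation~\cite[Chapter VI]{AG}.

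\medskip
{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. Numerical inputs are rational numbers written in binary, and $L\ge n$ is the total length of the input. Two random variables are \emph{$\varepsilon$-close} if their laws have total variation distance at most $\varepsilon$. Two paths \emph{meet} if they are at the same vertex at the same time.

\section{Main results}

We work with the following general form of the model.

\begin{definition}
Let $Q$ be the generator of a continuous-time Markov chain on $[n]$. In the \emph{voter model} with rates $Q$, for each $i\ne j$, vertex $i$ adopts the opinion of vertex $j$ at rate $Q(i,j)$. The \emph{consensus time} $\tau_{\rm cons}$ is the first time at which all opinions agree.
\end{definition}

When the opinions are $0$ and $1$, we write $\eta_t\subseteq[n]$ for the set of vertices with opinion $1$, and $\p_A$ for the law of the process with $\eta_0=A$. Suppose that $Q$ is irreducible, with stationary distribution $\pi$. Then $\pi(\eta_t)$ is a martingale, so that the event ${\rm Fix}$ that opinion $1$ wins has probability $\pi(A)$. For $\emptyset\ne A\subsetneq[n]$, define
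\[
\tcons(A)=\E_A(\tau_{\rm cons}),\qquad \tfix(A)=\E_A(\tau_{\rm cons}\mid{\rm Fix}).
\]
We also write $\tcoal$ for the expected consensus time when all initial opinions are different. Decomposing according to the winner gives
\begin{equation}\label{eq:coal}
\tcoal=\sum_{x\in[n]}\pi(x)\,\tfix(\{x\}).
\end{equation}

\begin{remark}
\begin{itemize}
\item[(a)] Consider a discrete-time process in which, at each step, at most one replacement takes place, and $i$ copies $j$ with probability $Q(i,j)$. Running it at the times of a rate one Poisson process shows that the quantities above are its expected numbers of steps. This covers the neutral birth--death and death--birth Moran processes on weighted directed graphs.
\item[(b)] Simulating the process step by step can take exponential time. Suppose that the vertices of a long path copy their outer neighbour at rate $2$ and their inner neighbour at rate $1$. An interface in the middle is then pushed back to the middle, and it makes exponentially many moves before it reaches an end.
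\item[(c)] Even a fast simulation need not give a good estimate. Let $Q(1,2)=Q(2,1)=1$, $Q(3,1)=a$ and $Q(1,3)=a^2$, where $a$ is exponentially small and there are no other transitions. Then events of probability of order $a$ contribute a constant fraction of $\tfix(\{1,3\})$.
\end{itemize}
\end{remark}

Our first theorem says that both obstacles can always be overcome.

\begin{theorem}\label{thm:fpras}
There is a randomised algorithm which, given an irreducible generator $Q$, a set $\emptyset\ne A\subsetneq[n]$ and $\varepsilon\in(0,1)$, runs in time polynomial in $L$ and $1/\varepsilon$ and returns estimates of $\tcons(A)$, $\tfix(A)$ and $\tcoal$. With probability at least $3/4$, all three estimates have relative error at most $\varepsilon$.
\end{theorem}

Note that we do not assume reversibility, and that the rates and the fixation probability $\pi(A)$ may be exponentially small. The same method lets us jump ahead to any given time, at a cost that is polynomial in its number of digits.

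\begin{theorem}\label{thm:sample}
There is a randomised algorithm which, given any generator $Q$, any initial opinions, a time $t\ge0$ in binary and $\varepsilon\in(0,1)$, runs in time polynomial in $L$ and $1/\varepsilon$ and returns a configuration that is $\varepsilon$-close to the state of the voter model at time $t$.
\end{theorem}

In particular, $\p(\tau_{\rm cons}\le t)$ can be estimated to within an additive error $\varepsilon$ for every $t$. Since $Q$ may be reducible, the theorem includes models with stubborn voters.

Next, we show that the expected times are hard to compute exactly.

\begin{theorem}\label{thm:hard}
For each of $\tcons(A)$, $\tfix(A)$ and $\tcoal$, the following problem is \#P-hard under polynomial time Turing reductions: given $Q$, $A$ and an integer $b$ in unary, compute the quantity to within $2^{-b}$. This holds even if $Q$ is irreducible and reversible and $A$ is a single vertex.
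\end{theorem}

\begin{remark}[Scope]
The polynomials in Theorems~\ref{thm:fpras} and~\ref{thm:sample} have high degree, and we have not tried to optimise them. We do not know whether there is a deterministic approximation scheme. Our results concern the neutral model only: with selection the dual walks also branch, and our bound on the number of rounds is lost.
\end{remark}

In Section~\ref{sec:duality}, we express the expected times through coalescing random walks with two conditioned lineages, and we prove the bound on triple meetings. In Section~\ref{sec:sim}, we show how to simulate these walks, which gives Theorem~\ref{thm:sample}. Theorems~\ref{thm:fpras} and~\ref{thm:hard} are then proved in Section~\ref{sec:times}.

\section{Duality and bounds on multiple meetings}\label{sec:duality}

Start one walker at each vertex. For $x\ne y$, at rate $Q(x,y)$ all walkers at $x$ move together to $y$. Let $\xi_t(i)$ be the position of the walker started at $i$. Then $(\xi_t)_{t\ge0}$ is a Markov chain on the maps $\varphi:[n]\to[n]$, started at the identity. We write $N(\varphi)=|\varphi([n])|$ for the number of occupied vertices. The classical duality~\cite[Chapter V]{Liggett} states that, for fixed $t$, the voter model at time $t$ has the law obtained by giving each $i$ the initial opinion of $\xi_t(i)$. In particular,
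\begin{equation}\label{eq:dual}
\eta_t\stackrel{d}{=}\xi_t^{-1}(A)\ \text{ under }\p_A,\qquad\text{and}\qquad \tcoal=\int_0^\infty\p(N(\xi_t)\ge2)\,{\rm d}t .
\end{equation}

We will use the usual \emph{priority construction} of the walks from a state $\varphi$. List the occupied vertices as $z_1,\dots,z_k$, and run independent $Q$-chains $X^1,\dots,X^k$ from them. The walkers at $z_a$ start by following $X^a$. When two paths that both carry walkers meet, all their walkers continue along the path with the smaller index.

From now on $Q$ is irreducible unless we say otherwise, and $\emptyset\ne A\subsetneq[n]$ is fixed. Define
\[
w(x,y)=\1_{\{x\in A,\;y\notin A\}},\qquad h(i,j)=\int_0^\infty\E\big(w(\xi_t(i),\xi_t(j))\big)\,{\rm d}t .
\]
Two independent $Q$-chains meet in finite expected time. Hence $h$ is the unique function that vanishes on the diagonal and satisfies
\begin{equation}\label{eq:h}
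\sum_{x'}Q(x,x')h(x',y)+\sum_{y'}Q(y,y')h(x,y')=-w(x,y),\qquad x\ne y.
\end{equation}
Thus $h$, like $\pi$, can be computed exactly in polynomial time by Gaussian elimination. In particular, the logarithms of its nonzero values are bounded in absolute value by a polynomial in $L$.

If $h(i,j)>0$, we define a probability measure on the maps $\varphi$ with $\varphi(i)\in A$ and $\varphi(j)\notin A$ by
\[
\nu_{ij}(\varphi)=\frac{1}{h(i,j)}\int_0^\infty\p(\xi_t=\varphi)\,{\rm d}t .
\]
The next lemma reduces our problem to sampling from these measures.

\begin{lemma}\label{le:rep}
Write $m(\varphi)=|\varphi^{-1}(A)|$. With sums over the pairs for which $h(i,j)>0$,
\[
\tcons(A)=\sum_{i,j}h(i,j)\int\frac{{\rm d}\nu_{ij}}{m(n-m)},\qquad
\tfix(A)=\sum_{i,j}\frac{\pi(i)h(i,j)}{\pi(A)}\int\frac{{\rm d}\nu_{ij}}{n-m}.
\]
\end{lemma}

\begin{proof}
We have $\p_A(\tau_{\rm cons}>t)=\p_A(\eta_t\notin\{\emptyset,[n]\})$ and, by the Markov property,
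\begin{equation}\label{eq:fixtail}
\p_A(\tau_{\rm cons}>t,\ {\rm Fix})=\E_A\big(\pi(\eta_t)\1_{\{\eta_t\ne[n]\}}\big).
\end{equation}
For every $S\subseteq[n]$,
\[
\1_{\{S\notin\{\emptyset,[n]\}\}}=\sum_{i\in S,\,j\notin S}\frac1{|S|(n-|S|)},\qquad
\pi(S)\1_{\{S\ne[n]\}}=\sum_{i\in S,\,j\notin S}\frac{\pi(i)}{n-|S|}.
\]
Take $S=\xi_t^{-1}(A)$, apply~\eqref{eq:dual} and integrate over $t$.
\end{proof}

\subsection{Conditioning two lineages}\label{ssec:doob}

We recall the Doob transform in the form that we need. Let $G$ be the generator of a finite Markov chain $Y$, let $H,W\ge0$ satisfy $GH=-W$, and suppose that $Y$ starts at a state $y$ with $H(y)>0$. Under $\hp$, the chain jumps from $x$ to $x'\ne x$ at rate $G(x,x')H(x')/H(x)$, and it \emph{halts} at rate $W(x)/H(x)$. Let $\zeta$ be the halting time.

\begin{lemma}\label{le:doob}
Under $\hp$, the total rate of jumping or halting at $x$ is $-G(x,x)$. For every bounded stopping time $T$ and every event $E$ determined by the path up to $T$,
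\begin{equation}\label{eq:doob}
\hp(E,\ T<\zeta)=\frac{\E(\1_E\,H(Y_T))}{H(y)}.
\end{equation}
Moreover, if $W(x)>0$, then the chain halts at $x$ with probability
\[
\frac{W(x)}{H(y)}\int_0^\infty\p(Y_t=x)\,{\rm d}t .
\]
\end{lemma}

\begin{proof}
The first claim is the equation $GH=-W$. The same equation shows that $Y$ cannot leave $\{H=0\}$ and that $W$ vanishes there. Since the holding rates agree, the likelihood ratio of a trajectory that has not halted is the product of the ratios of its jump rates. This product telescopes, which gives~\eqref{eq:doob} for deterministic $T$, and hence for stopping times with finitely many values. The general case follows by approximating $T$ from above. For the last claim, integrate $\hp(Y_t=x,\ t<\zeta)\,W(x)/H(x)$ over $t$.
\end{proof}

Fix $i,j$ with $h(i,j)>0$. By~\eqref{eq:h}, the lemma applies to $\xi$ with
\[
H(\varphi)=h(\varphi(i),\varphi(j)),\qquad W(\varphi)=w(\varphi(i),\varphi(j)).
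\]
We call the result the \emph{conditioned system}. By the last part of the lemma, it halts almost surely, in a state with law $\nu_{ij}$.

The conditioned system also has a priority construction. From a state $\varphi$, choose $z_1=\varphi(i)$ and $z_2=\varphi(j)$, and put $Z=(X^1,X^2)$. Apply Lemma~\ref{le:doob} to $(X^1,\dots,X^k)$, stopped when $X^1$ and $X^2$ meet, with the functions $h(x_1,x_2)$ and $w(x_1,x_2)$. Under $\hp$, the pair $Z$ is then a Markov chain on $\{h>0\}$ that eventually halts, while $X^3,\dots,X^k$ are $Q$-chains, independent of each other and of $Z$. Letting the walkers follow these paths by the priority rule gives exactly the rates of the conditioned system.

\subsection{Bounds on triple meetings}

The following inequality is what allows us to consider only two walkers at a time. It holds for any generator $Q$, irreducible or not.

\begin{proposition}\label{prop:triple}
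Let $X^1,X^2,X^3$ be independent $Q$-chains with arbitrary starting vertices, and let $t\ge0$. Let $p_{ab}$ be the probability that $X^a$ and $X^b$ meet during $[0,t]$. Then
\[
\p\big(X^1\text{ meets both }X^2\text{ and }X^3\text{ during }[0,t]\big)\le4\sqrt{p_{12}\,p_{13}\,p_{23}} .
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the first meeting time of $X^1$ and $X^2$. Let $E$ be the event that $\tau\le t$ and that $X^1$ meets $X^3$ during $[\tau,t]$. By symmetry between the indices $2$ and $3$, it is enough to show that $\p(E)\le2\sqrt{p_{12}p_{13}p_{23}}$.

We condition on the whole path $X^3$, and write $\p'$ and $\E'$ for the conditional law and expectation. For $s\le t$, let $u(s,x)$ be the conditional probability that a chain started from $x$ at time $s$ meets $X^3$ during $[s,t]$. Since $X^3$ is a right-continuous step function, $u(\cdot,x)$ is right-continuous. For $a\in\{1,2\}$, put $u_a=u(0,X^a_0)$, so that $\E(u_a)=p_{a3}$.

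For $\theta>0$, let $F_a(\theta)$ be the event that $u(s,X^a_s)>\theta$ for some $s\le t$. The strong Markov property at the infimum of these times gives $\theta\,\p'(F_a(\theta))\le u_a$. The events $F_1(\theta)$ and $F_2(\theta)$ are independent under $\p'$. Both of them occur if $\tau\le t$ and $u(\tau,X^1_\tau)>\theta$, because $X^1_\tau=X^2_\tau$. Since also $\p'(\tau\le t)=p_{12}$, the strong Markov property at $\tau$ gives
\[
\p'(E)=\E'\big(\1_{\{\tau\le t\}}\,u(\tau,X^1_\tau)\big)\le\int_0^\infty\min\Big\{p_{12},\frac{u_1u_2}{\theta^2}\Big\}\,{\rm d}\theta=2\sqrt{p_{12}u_1u_2}.
\]
Finally, $\E(\sqrt{u_1u_2})\le\sqrt{p_{13}p_{23}}$ by Cauchy--Schwarz.
\end{proof}

\begin{remark}
The bound is sharp up to the constant. If each chain can only jump from its own starting vertex to a common absorbing vertex, and does so by time $t$ with probability $a$, then each pair meets with probability $a^2$ and all three meet with probability $a^3$.
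\end{remark}

\section{Simulation of coalescing random walks}\label{sec:sim}

In this section we prove Theorem~\ref{thm:sample}, together with the following counterpart for the conditioned system.

\begin{proposition}\label{prop:nu}
Given $Q$, $A$, a pair with $h(i,j)>0$ and $\varepsilon\in(0,1)$, one can generate a map that is $\varepsilon$-close to a sample from $\nu_{ij}$, in time polynomial in $L$ and $1/\varepsilon$.
\end{proposition}

We divide time into rounds, using a parameter $\delta\in(0,1/2)$ that is fixed at the end. Up to polynomial factors, there are $\delta^{-1}$ rounds (Section~\ref{ssec:rounds}), and each can be simulated with error $\delta^{3/2}$ (Section~\ref{ssec:one}). We put these bounds together in Section~\ref{ssec:together}.

\subsection{Decomposition into rounds}\label{ssec:rounds}

For a state $\varphi$ with $N(\varphi)\ge2$, let $p_\varphi(s)$ be the largest probability, over pairs of distinct occupied vertices, that independent $Q$-chains started there meet by time $s$. This function is continuous and increases from $0$ to $1$. Fix a number $\Delta(\varphi)$ with
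\begin{equation}\label{eq:Delta}
\delta/2\le p_\varphi(\Delta(\varphi))\le\delta .
\end{equation}

\begin{definition}
A \emph{round} that starts in a state $\varphi$ with $H(\varphi)>0$ ends as soon as time $\Delta(\varphi)$ has elapsed, or $H(\xi)$ has left the interval $(H(\varphi)/2,\,2H(\varphi))$, or the system has halted.
\end{definition}

The second condition keeps the conditioned system comparable with the unconditioned one during a round. We write $h_{\max}=\max_{x,y}h(x,y)$.

\begin{lemma}\label{le:count}
The probability that the conditioned system completes $K$ rounds without halting is at most
\[
2^n\sqrt{h_{\max}/h(i,j)}\;e^{-K\delta/48}.
\]
\end{lemma}

\begin{proof}
Define rounds for the unconditioned system by the same rule, giving them length zero once $H(\xi)=0$. Let $T_r$ be the end of the $r$th round, which is a bounded stopping time, and let $T_0=0$. We claim that
\[
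Y_r=2^{N(\xi_{T_r})}\sqrt{H(\xi_{T_r})}
\qquad\text{satisfies}\qquad
\E(Y_{r+1}\mid\xi_{T_r})\le(1-\delta/48)\,Y_r .
\]
We may assume that $Y_r>0$. Put $V=H(\xi_{T_{r+1}})/H(\xi_{T_r})$. Since $H(\xi_t)$ is a supermartingale, $V$ has conditional mean at most $1$. Moreover,
\[
\frac{Y_{r+1}}{Y_r}\le\sqrt V=\frac{1+V}2-\frac{(1-\sqrt V)^2}2 .
\]
Let $E$ be the event that $V\notin(1/2,2)$ or that a coalescence occurs during the round. If $V\notin(1/2,2)$, then $(1-\sqrt V)^2\ge1/12$. If $V\in(1/2,2)$ and there is a coalescence, then $Y_{r+1}/Y_r\le\sqrt V/2\le\sqrt V-1/24$. So in all cases
\[
\frac{Y_{r+1}}{Y_r}\le\frac{1+V}2-\frac1{24}\1_E .
\]
If $E$ fails, then the round lasts for the full time $\Delta(\xi_{T_r})$, and no two paths of the priority construction meet during it. By~\eqref{eq:Delta}, $E$ therefore has conditional probability at least $\delta/2$, which proves the claim.

By~\eqref{eq:doob}, we conclude that
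\[
\hp(T_K<\zeta)=\frac{\E(H(\xi_{T_K}))}{h(i,j)}\le\frac{\sqrt{h_{\max}}\;\E(Y_K)}{h(i,j)}\le\frac{\sqrt{h_{\max}}\;2^n\sqrt{h(i,j)}}{h(i,j)}\,e^{-K\delta/48}.\qedhere
\]
\end{proof}

\subsection{Simulating one round}\label{ssec:one}

Consider a round of the conditioned system started from $\varphi$ at time $0$, and use the paths $X^1,\dots,X^k$ from Section~\ref{ssec:doob}. Write $\Delta=\Delta(\varphi)$, and let $\sigma$ be the first time at which $Z$ halts or leaves the set
\[
D=\{(x,y):H(\varphi)/2<h(x,y)<2H(\varphi)\}.
\]
The length of the round is $R=\sigma\wedge\Delta$, which depends only on $Z$. The \emph{data} $\cD$ of the round consist of $R$, the positions $X^1_{R-},\dots,X^k_{R-}$ and, if $\sigma<\Delta$, the transition (a jump or a halt) that $Z$ makes at time $\sigma$.

Let $M$ be the number of pairs $e=\{a,b\}$ whose paths meet during $[0,R)$. Here we count all pairs of paths, whether or not they still carry walkers. If $M\le1$, then the outcome of the round can be read off from $\cD$ and the meeting pair as follows.
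\begin{itemize}
\item[(i)] Move the walkers at $z_a$ to $X^a_{R-}$, for each $a$. As the only exception, if the meeting pair is $\{a,b\}$ with $a<b$, then move the walkers at $z_b$ to $X^a_{R-}$.
\item[(ii)] If $\sigma<\Delta$, then perform the transition of $Z$. That is, either halt, or move all walkers at the position of the jumping path to its new position.
\end{itemize}

\begin{definition}
A \emph{simulated round} first samples $\cD$ from its law under $\hp$. It then computes
\[
p_e=\hp\big(\text{the pair $e$ meets during }[0,R)\mid\cD\big),\qquad S=\sum_ep_e .
\]
It declares $e$ to be the meeting pair with probability $p_e/(S\vee1)$, and otherwise declares that there is no meeting. Finally, it applies (i) and (ii).
\end{definition}

Note that $p_{\{1,2\}}=0$, so that the walkers $i$ and $j$ always follow $Z$. In particular, a simulated round that does not halt ends in a state with $H>0$.

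\begin{lemma}\label{le:round}
The outcomes of a round and of a simulated round from the same state are $2n^4\delta^{3/2}$-close.
\end{lemma}

\begin{proof}
Use the same data for both, and condition on $\cD$. Let $p'_e\le p_e$ be the conditional probability that $e$ is the only pair that meets. Then $S=\hE(M\mid\cD)$ and
\[
d:=S-\sum_ep'_e=\hE\big(M\1_{\{M\ge2\}}\mid\cD\big)\le\hE\big(M(M-1)\mid\cD\big).
\]
We compare the laws of the true and the declared sets of meeting pairs. If $S\le1$, then $M=0$ with conditional probability at least $1-S$, so these laws have common mass at least $1-S+\sum_ep'_e=1-d$. If $S>1$, then they have common mass at least $\sum_ep'_e/S\ge1-d$. Hence the two outcomes can be coupled to differ with probability at most $\hE(M(M-1))$.

Fix two distinct pairs $e$ and $f$, and let $T$ be the first time by which both have met. On $\{T<R\}$ we have $Z_T\in D$, and so $h(Z_T)<2h(Z_0)$. Applying~\eqref{eq:doob} at $T\wedge\Delta$ gives
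\[
\hp(T<R)\le2\,\p(T\le\Delta).
\]
On the right the paths are independent $Q$-chains, and by~\eqref{eq:Delta} each pair meets by time $\Delta$ with probability at most $\delta$. Thus $\p(T\le\Delta)\le\delta^2$ if $e$ and $f$ are disjoint, and $\p(T\le\Delta)\le4\delta^{3/2}$ by Proposition~\ref{prop:triple} if they are not. Summing over at most $n^4/4$ choices of $(e,f)$ gives $\hE(M(M-1))\le2n^4\delta^{3/2}$.
\end{proof}

It remains to check that a simulated round can be carried out in finite precision.

\begin{lemma}\label{le:bits}
Let $\gamma\in(0,1)$. In time polynomial in $L$, $\log(1/\delta)$ and $\log(1/\gamma)$, one can compute a rational $\Delta(\varphi)$ satisfying~\eqref{eq:Delta}, and generate an outcome that is $\gamma$-close to that of a simulated round.
\end{lemma}

\begin{proof}
Let $q=\max_x|Q(x,x)|$. We use only transition matrices $e^{sF}$ of chains, possibly killed, with polynomially many states and total rates at most $3q$. (By Lemma~\ref{le:doob}, the total rate of $Z$ is at most $2q$.) Their entries are $6q$-Lipschitz in $s$. If $2^b\ge6qs$, then in the maximal row sum norm
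\[
\big\|e^{sF}-(I+2^{-b}sF)^{2^b}\big\|\le(6qs)^2\,2^{-b}.
\]
The power is obtained by $b$ squarings, each of which increases the rounding error by a bounded factor. Hence $e^{sF}$ can be computed to any number of digits, in time polynomial in that number, $L$ and the length of $s$.

This applies to $p_\varphi(s)$, by killing a pair of chains when they meet. The expected meeting times solve a linear system, so their maximum $t_{\rm meet}$ is computable and at most exponential in a polynomial of $L$. Since $p_\varphi(2t_{\rm meet})\ge1/2$ and $p_\varphi$ is Lipschitz, bisection finds $\Delta$ in polynomially many steps.

To sample $\cD$, cut $[0,\Delta]$ into $2^b$ equal cells. Add absorbing states to $Z$ that record its transition at time $\sigma$. The joint distribution function of $\sigma$ and this transition is then given by entries of a transition matrix. We can therefore sample whether $\sigma<\Delta$ and, if so, its cell (by inversion and binary search) and the transition. If not, we sample $Z_\Delta$. Given $R$, the positions $X^a_{R-}$ for $a\ge3$ are independent with laws $P_R(z_a,\cdot)$, where $P_s=e^{sQ}$.

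Next, let $P^D_s$ be the transition matrix under $\hp$ of $Z$ killed at $\sigma$. Given $\cD$, the paths of $Z,X^3,\dots,X^k$ on $[0,R)$ are independent bridges. For $a\le2<c$, this gives
\[
p_{\{a,c\}}=1-\frac{P^{a}_R\big((Z_0,z_c),(Z_{R-},X^c_{R-})\big)}{P^D_R(Z_0,Z_{R-})\,P_R(z_c,X^c_{R-})},
\]
where $P^a_s$ is the transition matrix of $(Z,X^c)$ killed at $\sigma$ and when $X^a=X^c$. The rate of the final transition, if there is one, cancels from this ratio. For $3\le a<c$, the same formula holds with $X^a$ in place of $Z$ and no killing at $\sigma$.

Finally, the denominators are rarely small. For $\beta>0$, a factor $P_R(z_c,X^c_{R-})$ is below $\beta$ with probability at most $n\beta$. On $\{\sigma<\Delta\}$, the density of $(\sigma,Z_{\sigma-})$ at $(s,z)$ is at most $2qP^D_s(Z_0,z)$. So the factor $P^D_R(Z_0,Z_{R-})$ is below $\beta$ with probability at most $n^2(1+2q\Delta)\beta$. Choose $\beta$ so that these events have total probability at most $\gamma/2$. Outside them, errors in the matrix entries are magnified by a factor $O(\beta^{-2})$ at most. Thus we may replace $\sigma$ by an endpoint of its cell and round all probabilities, at a further cost of $\gamma/2$, with $b$ and the number of digits polynomial.
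\end{proof}

\subsection{Proofs of the sampling results}\label{ssec:together}

\begin{proof}[Proof of Proposition~\ref{prop:nu}]
Choose an integer
\[
\Lambda\ge n+\log\big(h_{\max}/h(i,j)\big)+\log(3/\varepsilon)
\]
that is polynomial in $L$ and $\log(1/\varepsilon)$, and set
\begin{equation}\label{eq:par}
\delta=\lceil288\Lambda n^4/\varepsilon\rceil^{-2},\qquad K=48\Lambda/\delta .
\end{equation}
Starting from the identity map, perform simulated rounds, using Lemma~\ref{le:bits} with $\gamma=\varepsilon/(3K)$. Return the state in which the simulation halts. If it has not halted after $K$ rounds, return an arbitrary map. The running time is polynomial in $L$ and $1/\varepsilon$.

By Lemma~\ref{le:round} and the strong Markov property, we can couple the simulation with the conditioned system round by round. The probability of a discrepancy within $K$ rounds is at most
\[
K\big(2n^4\delta^{3/2}+\gamma\big)=96\Lambda n^4\delta^{1/2}+\varepsilon/3\le2\varepsilon/3 .
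\]
By Lemma~\ref{le:count}, the conditioned system halts within $K$ rounds except with probability at most $\varepsilon/3$. Its halting state has law $\nu_{ij}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
By duality, it suffices to sample $\xi_t$. We use rounds for the unconditioned system, so that there is no pair $Z$ and each round has a length $\Delta$ that is fixed at its start. For a round starting from $\varphi$ at time $s<t$, choose $\Delta\le t-s$ such that $p_\varphi(\Delta)\le\delta$, and either $\Delta=t-s$ or $p_\varphi(\Delta)\ge\delta/2$. Here $p_\varphi=0$ if $N(\varphi)=1$. Such a $\Delta$ can be found by bisection among the multiples of $2^{-b}t$, for a polynomial $b$, and this does not require irreducibility.

The data of a round are now just the positions of the independent paths at time $\Delta$. The proofs of Lemmas~\ref{le:round} and~\ref{le:bits} apply with the references to $Z$ omitted.

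Every round other than the last contains a coalescence with conditional probability at least $\delta/2$. It therefore reduces the conditional mean of $2^{N(\xi)}$ by a factor $1-\delta/4$ or better. Hence more than $K$ rounds are needed with probability at most $2^ne^{-K\delta/4}$. We conclude as in the previous proof, using~\eqref{eq:par} with $\Lambda=n+\lceil\log_2(3/\varepsilon)\rceil$.
\end{proof}

\section{Consensus times}\label{sec:times}

We now prove the two theorems on the expected times. Section~\ref{ssec:fpras} contains the approximation scheme and Section~\ref{ssec:hard} the hardness result.

\subsection{The approximation scheme}\label{ssec:fpras}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
We apply Lemma~\ref{le:rep} to $A$ and, in view of~\eqref{eq:coal}, to each single vertex. This writes the three quantities as sums of integrals against the measures $\nu_{ij}$, with nonnegative coefficients that we can compute exactly. There are at most $2n^3$ integrals in total, and each integrand takes values in $[n^{-2},1]$. It is therefore enough to estimate each integral to within $\varepsilon/n^2$, with failure probability at most $1/(8n^3)$.

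Extend the integrands by $0$ to the maps with $m(\varphi)\in\{0,n\}$. Use Proposition~\ref{prop:nu} with accuracy $\varepsilon/(2n^2)$, which causes a bias of at most $\varepsilon/(2n^2)$. By Hoeffding's inequality, the average of $O(n^4\varepsilon^{-2}\log n)$ independent samples is within $\varepsilon/(2n^2)$ of its mean with the required probability.
\end{proof}

\subsection{Hardness of exact computation}\label{ssec:hard}

We reduce from the permanent of a matrix with entries in $\{0,1\}$, which is \#P-hard by Valiant's theorem~\cite{Valiant}. The reduction is simplest for chains with an absorbing vertex, so we first show that these may be used.

Call a generator $Q_0$ \emph{layered} if its vertices have levels in $\{0,1,2\}$ such that there is a single vertex $\rho$ of level $0$, every transition lowers the level by exactly one, and every vertex other than $\rho$ has total rate at least $1$. For $\kappa\in(0,1)$, let $Q_\kappa$ be the generator with off-diagonal entries $Q_0(x,y)+\kappa Q_0(y,x)$. It is irreducible, and it is reversible with $\pi(x)\propto\kappa^{{\rm level}(x)}$.

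\begin{lemma}\label{le:perturb}
Let $Q_0$ be layered, and let $T$ be the time at which all its coalescing walkers have reached $\rho$. Given $b$, one can find $\kappa$ in time polynomial in $L$ and $b$ such that, for $Q_\kappa$, each of $\tcons(\{\rho\})$, $\tfix(\{\rho\})$ and $\tcoal$ is within $2^{-b}$ of $\E(T)$.
\end{lemma}

\begin{proof}
Let $q$ be the sum of all transition rates of $Q_0$, and assume that $32nq\kappa\le1$. The coalescing systems for $Q_0$ and $Q_\kappa$ can be coupled to agree up to time $t$, except with probability at most $\kappa qt$. Under $Q_0$, each walker reaches $\rho$ in expected time at most $2$. So, from any state, all walkers have reached $\rho$ after time $8n$ with probability at least $3/4$. It follows that both $\p(T>t)$ and, for $Q_\kappa$, the probability $\p(N(\xi_t)\ge2)$ are at most $2^{-\lfloor t/8n\rfloor}$.

Put $\eta=\xi_t^{-1}(\{\rho\})$. By~\eqref{eq:dual} and~\eqref{eq:fixtail}, the numbers $\tcons(\{\rho\})$, $\pi(\rho)\tfix(\{\rho\})$ and $\tcoal$ are the integrals over $t$ of
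\[
\p\big(\eta\notin\{\emptyset,[n]\}\big),\qquad\E\big(\pi(\eta)\1_{\{\eta\ne[n]\}}\big),\qquad\p(N(\xi_t)\ge2),
\]
and the first two of these are bounded by the third. As long as the coupling holds, we have $\rho\in\eta$, and the events $\{\eta\ne[n]\}$, $\{N(\xi_t)\ge2\}$ and $\{T>t\}$ coincide. Since $1/\pi(\rho)\le1+n\kappa$, each integrand is within $\kappa(qt+n)$ of $\p(T>t)$. Splitting the integrals at $s=8nJ$, for an integer $J$, shows that each differs from $\E(T)$ by at most
\[
\kappa(qs^2+ns)+16n\,2^{-J}.
\]
The integrals are at most $16n$, so division by $\pi(\rho)$ adds an error of at most $16n^2\kappa$. It remains to choose first $J$ and then $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{le:perturb}, an oracle for any one of the three problems gives us polynomially many digits of $\E(T)$ for any layered generator.

It also gives us the Laplace transform of $T$. Indeed, for $\lambda\ge1$, add a vertex of level $1$ that jumps to $\rho$ at rate $\lambda$ and cannot be entered. This replaces $T$ by $T\vee E_\lambda$, where $E_\lambda$ is an independent exponential variable of rate $\lambda$, and
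\[
\E(T\vee E_\lambda)-\E(T)=\lambda^{-1}\,\E(e^{-\lambda T}).
\]

Now let $B$ be a $k\times k$ matrix with entries in $\{0,1\}$, which we may assume has no zero row. For an integer $m\ge0$, define a layered generator as follows. The vertices of level $1$ are $v_1,\dots,v_k$, and each jumps to $\rho$ at rate $1$. At level $2$ there are vertices $u_1,\dots,u_k$, where $u_a$ jumps to $v_c$ at rate $B_{ac}$. In addition, for each $c$ there are $m$ vertices of level $2$ that jump only to $v_c$, at rate $1$. Thus there are $\ell=k(m+2)$ vertices other than $\rho$. Every transition has rate $1$, and there are at most $\ell^2$ transitions.

Each vertex other than $\rho$ has to be vacated, so the coalescing system makes at least $\ell$ jumps up to time $T$. Let $C_m\le\ell^{2\ell}$ be the number of possible sequences of exactly $\ell$ jumps that bring all walkers to $\rho$. Each of them is realised before time $E_\lambda$ with probability between $(\lambda+\ell^2)^{-\ell}$ and $\lambda^{-\ell}$. Moreover, more than $\ell$ jumps occur before $E_\lambda$ with probability at most $(\ell^2/\lambda)^{\ell+1}$. Since $\E(e^{-\lambda T})=\p(T<E_\lambda)$, we obtain
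\[
\big|\lambda^\ell\,\E(e^{-\lambda T})-C_m\big|\le\ell^{2\ell+3}/\lambda .
\]
Taking $\lambda=4\ell^{2\ell+3}$ and rounding, we find the integer $C_m$ with two oracle calls of polynomial size.

Next we calculate $C_m$. In a sequence of $\ell$ jumps, each vertex other than $\rho$ is vacated exactly once. The jumps from $u_1,\dots,u_k$ define a function $f:[k]\to[k]$ with $B_{a,f(a)}=1$ for all $a$. Given $f$, the only constraint on the order is that each $v_c$ is vacated after the $m+|f^{-1}(c)|$ vertices that jump to it. These constraints concern disjoint sets of vertices. Therefore
\[
C_m=\ell!\,F(m+1),\qquad\text{where}\quad F(x)=\sum_f\prod_{c=1}^k\frac1{x+|f^{-1}(c)|}
\]
and the sum is over all such functions $f$.

Finally, $P(x)=F(x)\prod_{r=0}^k(x+r)^k$ is a polynomial of degree at most $k^2$. We can thus compute it by interpolation from $C_0,\dots,C_{k^2}$. The term of $P$ belonging to $f$ vanishes at $x=-1$, unless $|f^{-1}(c)|=1$ for all $c$. Hence
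\[
P(-1)=\big(-(k-1)!\big)^k\operatorname{per}(B),
\]
and we have computed the permanent of $B$ in polynomial time.
\end{proof}

\end{document}
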